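\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Harmonic functions in semialgebraic domains]{Regular growth of positive harmonic functions in semialgebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive harmonic functions with zero boundary values in an
arbitrary unbounded domain of $\RR^d$ given by polynomial inequalities.
If $M(r)$ is the maximum of such a function on the sphere of radius $r$,
then either $\log M(r)/\log r$ has a finite limit, or $\log M(r)$ is
comparable to $r^q$, where $q$ belongs to a finite set of rational numbers
depending on the domain. We also show that the Carleman--Huber estimate
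for harmonic measure is asymptotically exact in every such domain. If the
complement satisfies the capacity density condition, then $\log M(r)/r^q$
converges, and Huber's lower bound is asymptotically attained by a
positive harmonic function.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\RR^d$, $d\ge3$, be an unbounded domain, and let $u$
be a positive harmonic function in $\Omega$ which vanishes continuously on
$\partial\Omega$. We want to know how fast
\[
M(r)=\sup\{u(x):x\in\Omega,\ |x|=r\}
\]
grows. A companion quantity is the harmonic measure $\omega(r)$ of
$\Omega\cap\{|x|=r\}$ with respect to $\Omega\cap\{|x|<r\}$, taken at a
fixed point $x_0$. The maximum principle gives $M(r)\omega(r)\ge u(x_0)$.
Let $\alpha(t)$ be the characteristic constant of $\Omega\cap\{|x|=t\}$,
and put
\[
\Phi(r)=\int_{r_0}^r\frac{\alpha(t)}{t}\,dt .
\]
Carleman's method, in the form given to it by Huber \cite{Hub} and by
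Friedland and Hayman \cite{FH}, shows that for every $\theta<1$
\begin{equation}\label{huber}
\omega(r)\le Ce^{-\Phi(\theta r)},\qquad\text{and hence}\qquad
M(r)\ge ce^{\Phi(\theta r)} .
\end{equation}
In the plane, the theory of Ahlfors and Warschawski \cite{War} supplies
matching estimates in the other direction by conformal mapping.

In higher dimensions matching estimates are known when the domain is close
to a fixed model. Verzhbinskii and Maz'ya \cite{VM} and Kozlov and Maz'ya
\cite{KM} obtained asymptotic formulas near boundary points by
perturbation methods. Horns and paraboloids of revolution were studied by
Cranston and Li \cite{CL}, Ba\~nuelos and Carroll \cite{BC} and DeBlassie
\cite{DB}. The work closest to ours is that of Ramachandran \cite{Ram},
who removed the rotational symmetry. He found the asymptotics of $\log M$
in uniformly Lipschitz domains which, after rescaling, approach cones or
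cylinders with bounded, nondegenerate cross-sections.

Many domains that can be written down in one line are not of this kind.
The sections of $\{x_1>x_2^2+x_3^4\}$ have two different length scales.
The sections of a slab of variable thickness are long and thin, and their
ground states may concentrate anywhere. Polynomial inequalities also
produce cusps, slits, and channels of different widths which communicate
with each other. In such domains the boundary Harnack principle does not
hold uniformly across a section. There may be a continuum of linearly
independent functions $u$, as there is in a slab; see also \cite{IP}.
For cones with an arbitrary base, $u$ is unique up to a factor by a
theorem of Ancona \cite{An2}. Other aspects of potential theory near tame
singularities are treated by Kaiser \cite{Kai} and Mosca \cite{Mos}.

The purpose of this paper is to treat \emph{all} domains given by
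polynomial inequalities, that is, all semialgebraic domains, and
\emph{all} functions $u$ in them. We prove three results.
\begin{enumerate}
\item Either $\log M(r)/\log r$ has a finite limit, or
$\log M(r)\asymp r^q$, where $q$ lies in a finite set of positive rational
numbers determined by $\Omega$ (Theorem \ref{order}).
\item The first estimate in \eqref{huber} is always exact:
$-\log\omega(r)=(1+o(1))\Phi(r)+o(\log r)$ (Theorem \ref{measure}).
\item Suppose that the complement of $\Omega$ satisfies the capacity
density condition. Then every $u$ has regular growth,
\[
\log M(r)\sim c\log r\qquad\text{or}\qquad\log M(r)\sim cr^q,
\qquad 0<c<\infty,
\]
and there is a function $u$ with $\log M(r)\sim\Phi(r)$
(Theorem \ref{limit}).
\end{enumerate}
The first two statements need no further hypothesis on $\Omega$. The
condition in the third allows cusps of $\Omega$, slits and degenerate
sections, but it excludes thin spikes and wires in the complement. We do
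not know whether the limit $c$ exists without it. All the results concern
logarithms, as in \cite{Ram}; we do not determine $M(r)$ up to a bounded
factor.

We now describe the method. Since the rescaled domains need not have a
useful limit, we work only near a point where the maximum $M(r)$ is
attained. If $\log M$ has slope at most $k$ just beyond $r$, then near this
point $\Omega$ contains a piece whose first eigenvalue is at most about
$k^2$. Next we use a geometric fact: in a semialgebraic domain, any such
piece can be carried back towards the origin along an almost radial arc,
keeping its shape up to a dilation and a polynomially small error. The
copies of the piece form a tube, and a positive harmonic function cannot
grow along the tube faster than the eigenvalue permits. The result is an
inequality which says roughly that
\[
q\log M(r)\le r\frac{d}{dr}\log M(r).
\]
Thus $r^{-q}\log M(r)$ is almost increasing, and so has a limit. A cruder
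version of the same argument finds the possible values of $q$. The
scheme, in which a finite set of rational exponents is followed by an
almost monotone quotient, resembles the one used by Kurdyka, Mostowski and
Parusi\'nski \cite{KMP} for gradient trajectories. The other ideas that we
borrow are credited where they occur.

\section{Semialgebraic Domains}

\subsection{Notation and definitions}

We write $B(x,s)$ for open balls, $B_r=B(0,r)$, $S_r=\partial B_r$ and
$\delta(x)=\operatorname{dist}(x,\RR^d\setminus\Omega)$. The $L^2$ norm is
denoted by $\|\cdot\|$, and q.e.\ means outside a set of capacity zero.
Sobolev functions are taken to be quasi-continuous.

The characteristic constant $\alpha(r)$ is the nonnegative root of
$\alpha(\alpha+d-2)=\lambda$, where $\lambda$ is the first Dirichlet
eigenvalue of $r^{-1}(\Omega\cap S_r)$ on the unit sphere. The radius
$r_0$ is fixed and large. We recall the reason for \eqref{huber}. If
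$v\ge0$ is subharmonic and vanishes q.e.\ outside $\Omega$, then
$\int_{B_r}|\nabla v|^2|x|^{2-d}dx$ has logarithmic derivative at least
$2\alpha(r)/r$. The inequalities of Poincar\'e and Caccioppoli compare this
integral with $v(x_0)^2$ at the radius $r_0$, and with $\sup_{B_R}v^2$ at
the radius $\theta R$.

\begin{definition}
A set is \emph{semialgebraic} if it is obtained from finitely many sets
$\{P>0\}$, with $P$ a real polynomial, by unions, intersections and
complements. A function is semialgebraic if its graph is. A \emph{family}
consists of the fibres $X_p$ of one semialgebraic set
$X\subset\RR^k\times\RR^m$, where $p\in\RR^k$.
\end{definition}

We use the following standard facts.

\smallskip\noindent\textbf{(S1)} (See \cite{BCR}.) Sets and functions
defined from semialgebraic ones by first order formulas are semialgebraic.
A semialgebraic function of $r$ is either zero for large $r$ or asymptotic
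to $ar^q$ with $a\ne0$ and $q$ rational. A function of one variable from a
fixed family is $C^2$ and monotone on each of a bounded number of
intervals. Hence an arc from a fixed family which lies in a ball of radius
$s$ has length at most $Cs$.

\smallskip\noindent\textbf{(S2)} (Hardt's triviality theorem \cite{Har},
\cite[Chapter 9]{BCR}.) Let $X_p$ be a family and $\varphi$ a continuous
semialgebraic function. There are finitely many semialgebraic functions
$\xi_j(p)$, which we call the \emph{exceptional values}, with the
following property. If an open interval $I$ contains no $\xi_j(p)$, then
through every $x\in X_p$ with $\varphi(x)\in I$ there passes an arc
$\gamma:I\to X_p$ with $\varphi(\gamma(t))=t$. These arcs belong to a
single family. It also follows from Hardt's theorem that lying in the same
component of $X_p$ is a semialgebraic condition, and that $\Omega\cap B_r$
is connected for large $r$. Two points in one component of a set
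$X_p\subset B_s$ are joined in $X_p$ by a curve of length at most $Cs$
\cite[Chapter 4]{YC}.

\smallskip\noindent\textbf{(S3)} For closed sets we write $K_n\to K$ if the
distance functions converge locally uniformly; $K$ may be empty. Every
sequence has a convergent subsequence. If the $K_n$ belong to one family,
then $K$ is locally semialgebraic \cite{LS}. By (S1), a one-parameter
family $K_r$ has a limit as $r\to\infty$.

\smallskip\noindent\textbf{(S4)} Let $E$ belong to a fixed family of
subsets of the unit ball of $\RR^m$, $m\ge2$. Let $\pi(E)$ be the supremum
of the $(m-1)$-dimensional measures of its projections on hyperplanes. For
$0<\eta<1$, the set $E$ contains at most
$C(\eta^{2-m}+\pi(E)\eta^{-m})$ points with mutual distances at least
$\eta$. This is the bound for metric entropy by Vitushkin's variations
\cite[Chapters 3 and 5]{YC}.

\begin{definition}
A function $u$ is \emph{admissible in $B_R$}, where $|x_0|<R\le\infty$, if
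it is continuous in $B_R$, positive and harmonic in $\Omega\cap B_R$, zero
in $B_R\setminus\Omega$, and $u(x_0)=1$. We then write $f(r)=\log M(r)$.
\end{definition}

An admissible function is subharmonic and locally in $H^1$. The function
$f$ is nondecreasing, and $f(r)\ge0$ for $r\ge|x_0|$. If $u$ is positive
and harmonic in $B(x,s)$, then
\begin{equation}\label{grad}
|\nabla\log u(x)|\le d/s .
\end{equation}

\subsection{Theorem on the order of growth}

\begin{theorem}\label{order}
Let $\Omega\subsetneq\RR^d$ be an unbounded semialgebraic domain. There is
a finite set $Q$ of positive rational numbers such that every positive
harmonic function in $\Omega$ which vanishes on $\partial\Omega$ satisfies
one of the following:
\begin{enumerate}
\item[(i)] $\log M(r)=(c+o(1))\log r$, where $0\le c<\infty$;
\item[(ii)] $C^{-1}r^q\le\log M(r)\le Cr^q$ for large $r$, where $q\in Q$.
\end{enumerate}
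\end{theorem}

\noindent\emph{Proof.} The proof has four steps.

\medskip\noindent\textbf{Step I: a point where $\Omega$ is thick and $u$ is
large.} We first show that boundary conditions survive in the limit. The
lemma is a semialgebraic analogue of \v Sver\'ak's theorem \cite{Sv} on
planar domains. It is local, so it also applies on the sphere.

\begin{lemma}\label{sverak}
Let $K_n\to K$ be closed sets from one family in $\RR^m$, $m\ge2$. Let
$g_n\to g$ weakly in $H^1(B)$, where $B$ is a ball. If $g_n=0$ q.e.\ on
$K_n\cap B$, then $g=0$ q.e.\ on $K\cap B$.
\end{lemma}

\begin{proof}
We may assume that the measures $|\nabla g_n|^2dx$ converge weakly to a
finite measure $\mu$. By (S3), $K\cap B$ is a finite union of smooth
strata. Those of dimension at most $m-2$ have capacity zero. Let $x$ lie
on a stratum of dimension at least $m-1$.

Fix a small $\eta>0$. For all small $s$, and then for all large $n$, the
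set $K_n\cap B(x,s/2)$ contains $c_m\eta^{1-m}$ points with mutual
distances at least $\eta s$. If $\eta$ is small enough in terms of the
family, (S4) shows that this set has a projection of measure at least
$c's^{m-1}$, with $c'$ independent of $s$ and $n$. By Poincar\'e's
inequality for functions vanishing on such a set \cite{Maz},
\[
\int_{B(x,s)}g_n^2\le Cs^2\int_{B(x,s)}|\nabla g_n|^2 .
\]
Letting $n\to\infty$, we see that the mean of $g^2$ over $B(x,s)$ is at
most $Cs^{2-m}\mu(\overline B(x,s))$. This tends to zero with $s$ for all
$x$ outside a set of $\sigma$-finite $(m-2)$-dimensional measure, and such
a set has capacity zero. Since q.e.\ point is a Lebesgue point of $g$, the
lemma follows.
\end{proof}

\begin{lemma}\label{point}
There is $c_0=c_0(\Omega)\in(0,1)$ with the following property. Let $u$ be
admissible in $B_R$, let $|x_0|<r<r+h<R$, and suppose that
$f(r+h)\le f(r)+1$. Then there is a point $z$ with
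\[
\bigl||z|-r\bigr|\le h,\qquad\delta(z)\ge c_0h,\qquad u(z)\ge c_0M(r).
\]
\end{lemma}

\begin{proof}
Suppose that the statement fails with $c_0=1/n$ for $u_n,r_n,h_n$. Let
$x_n$ be a maximum point of $u_n$ on $S_{r_n}$, and put
$v_n(y)=u_n(x_n+h_ny)/u_n(x_n)$. These functions are subharmonic in $B_1$,
with $0\le v_n\le e$ and $v_n(0)=1$. They are therefore bounded in
$H^1(B_{1/2})$. Along a subsequence they converge weakly there to some
$v$, and the rescaled complements of $\Omega$ converge to some $K$.

On a compact subset of $B_1\setminus K$ we have $v_n\le1/n$ for large $n$.
On $K\cap B_{1/2}$ we have $v=0$ q.e.\ by Lemma \ref{sverak}. So $v=0$
almost everywhere. This is impossible, since the mean of $v_n$ over
$B_{1/2}$ is at least $1$.
\end{proof}

\medskip\noindent\textbf{Step II: the order is finite.}

\begin{lemma}\label{finite}
There are an integer $N\ge1$ and constants $C,R_0$, depending only on
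$\Omega$ and $x_0$, such that $f(r)\le Cr^N$ whenever $r\ge R_0$ and $u$ is
admissible in $B_{r+R_0}$.
\end{lemma}

\begin{proof}
We first find $N$ and $R_1$ such that, for all large $T$ and all
$z\in\Omega$ with $|z|\le T$,
\begin{equation}\label{chain}
\log u(z)\le\frac{C}{T\delta(z)}+T^N
\qquad\text{if $u$ is admissible in $B_{|z|+R_1}$.}
\end{equation}
Apply (S2) to the function $\delta$ and the family of all closed balls.
Let $t_1(T)$ be the supremum of those $t\le1$ for which every point of
$\overline B_T$ lies in a ball of radius $1/T$ having no exceptional value
in $(0,t]$. Since finitely many balls of radius $1/T$ cover
$\overline B_T$, we have $t_1(T)>0$. The function $t_1$ is semialgebraic,
so $t_1(T)>T^{-N_0}$ for large $T$ and some integer $N_0$.

If $\delta(z)<T^{-N_0}$, we can therefore join $z$ to a point $z'$ with
$\delta(z')=T^{-N_0}$ and $|z'|\le|z|+1$, by an arc of length at most $C/T$
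along which $\delta$ increases. Otherwise we take $z'=z$. In both cases
\eqref{grad} gives $\log u(z)\le\log u(z')+C/(T\delta(z))$.

Choose $R_2\ge2$ such that $\Omega\cap B_s$ is connected and contains
$x_0$ for $s\ge R_2$. Let $t_2(T)$ be the supremum of those $t\le1$ for
which every $z'$ with $|z'|\le T+1$ and $\delta(z')\ge T^{-N_0}$ lies in
the same component of $\{\delta\ge t\}\cap\overline B_{|z'|+R_2}$ as
$x_0$. For each integer $j\ge0$, the points $z'$ with $j\le|z'|\le j+1$
form a compact subset of the domain $\Omega\cap B_{j+R_2}$. So
$t_2(T)>0$. This function is also semialgebraic, and hence exceeds a power
of $1/T$. By (S2) we can join $z'$ to $x_0$ in the set above by a curve of
length at most $CT$. Now \eqref{grad} gives \eqref{chain}.

We finish with a blow-up argument of the type introduced by Domar
\cite{Dom}. Fix a large $r_1$, let $H=C_*r_1^N$ with $C_*$ large, and put
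\[
F(r)=H(r_1+1-r)^{-N},\qquad h=\frac{r_1+1-r}{2NF(r)},\qquad r_1\le r<r_1+1 .
\]
Then $F(r+h)\le F(r)+1$. We claim that $f(r)\ge F(r)$ implies
$f(r+h)\ge F(r+h)$. If not, then $f(r+h)\le f(r)+1$, and Lemma \ref{point}
gives a point $z$. Apply \eqref{chain} to $z$ with $T=(F(r)/4)^{1/N}$.
This is allowed, because $T\ge(H/4)^{1/N}\ge r_1+1$. Since
$Th=(H/4)^{1/N}/(2NF(r))$, we obtain
\[
f(r)\le\log\frac1{c_0}+\frac{2NC}{c_0(H/4)^{1/N}}F(r)+\frac{F(r)}4<F(r),
\]
a contradiction. If $f(r_1)\ge H$, the claim can be iterated. The
resulting radii increase to $r_1+1$, and $f$ is unbounded on them. This is
impossible, so $f(r_1)<H$.
\end{proof}

\medskip\noindent\textbf{Step III: the possible orders.} Let $u$ be
admissible in $\RR^d$. Put $g_q(r)=r^q$ for $q>0$ and $g_0(r)=\log r$. Fix
a rational $q\ge0$ and a number $b>0$, and apply (S2) to the function $|x|$
on the set $\{\delta(x)\ge b|x|^{1-q}\}$. Every far point of this set is
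joined within it to a fixed compact subset of $\Omega$, by an arc
parametrized by $|x|$. The part of the arc in the shell
$s\le|x|\le2s$ has length at most $Cs$. By \eqref{grad},
\begin{equation}\label{level}
\log u(x)\le C(q,b)\,g_q(|x|)
\qquad\text{if $\delta(x)\ge b|x|^{1-q}$ and $|x|$ is large.}
\end{equation}

We return to the function $\delta$ on the family of all closed balls. The
arcs given by (S2) in a ball of radius $s$ have length at most $C_1s$. Put
$n=N+1$, and fix $\eps\in(0,1/4)$ so small that
\begin{equation}\label{epsilon}
4dC_1n\eps/c_0\le1/2 .
\end{equation}
Let $\{\zeta_i\}$ be a finite $\eps$-net in the unit sphere. The
exceptional values of the balls $\overline B(r\zeta_i,2\eps r)$ are
finitely many semialgebraic functions of $r$. Each one which is positive
for large $r$ is asymptotic to a multiple of $r^{1-q}$, with $q$ rational.
Let $Q=\{q_1<\dots<q_m\}$ consist of the positive $q$ which occur, and put
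$q_0=0$, $q_{m+1}=\infty$. There is $\Lambda$ such that, for large $r$ and
$0\le k\le m$, no positive exceptional value lies in
\[
[\Lambda r^{1-q_{k+1}},\ \Lambda^{-1}r^{1-q_k}],
\]
where $r^{-\infty}=0$.

Let $z\in\Omega$ satisfy $\bigl||z|-r\bigr|\le\eps r$ and
$\delta(z)\ge\Lambda r^{1-q_{k+1}}$. Then $z$ lies in one of our balls.
Either $\delta(z)\ge\Lambda^{-1}r^{1-q_k}$ already, or we can move from $z$
within this ball, with $\delta$ increasing, until that level is reached.
Using \eqref{grad} on the way and \eqref{level} at the end, we get
\begin{equation}\label{gap}
\log u(z)\le\frac{2dC_1\eps r}{\delta(z)}+C_2\,g_{q_k}(r).
\end{equation}

Put $\Lambda'=\max(2n\Lambda/c_0,4C_2)$. If $f(r)\ne O(\log r)$, there is
a largest $k\le m$ with $\limsup f/g_{q_k}>\Lambda'$. By Lemma
\ref{finite}, $q_k\le N$. Put $q'=\min(q_{k+1},n)$, so that $q'>q_k$.
Choose a large $r_1$ with $f(r_1)\ge\Lambda'g_{q_k}(r_1)$, and for
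$r\ge r_1$ let
\[
F(r)=\min\bigl\{r^{q'}/\Lambda',\ \Lambda'g_{q_k}(r_1)(r/r_1)^n\bigr\},
\qquad h=\frac r{2nF(r)} .
\]
Then $F(r_1)\le f(r_1)$, $F\ge\Lambda'g_{q_k}$ and $h\le\eps r$. Also
$F(r+h)\le F(r)(1+h/r)^n\le F(r)+1$.

Again $f(r)\ge F(r)$ implies $f(r+h)\ge F(r+h)$. Otherwise Lemma
\ref{point} gives a point $z$ with
$\delta(z)\ge c_0h\ge\Lambda r^{1-q_{k+1}}$, and \eqref{gap} and
\eqref{epsilon} yield
\[
f(r)\le\log(1/c_0)+F(r)/2+F(r)/4<F(r).
\]
Iterating, we have $f\ge F$ on a sequence of radii which tends to infinity
with bounded ratios. As $f$ is nondecreasing,
$\liminf f(r)/r^{q'}>0$. Lemma \ref{finite} now gives $q'\le N$, so $k<m$
and $q'=q_{k+1}\in Q$. By the choice of $k$,
$\limsup f(r)/r^{q'}\le\Lambda'$. This is (ii).

\medskip\noindent\textbf{Step IV: polynomial growth.} It remains to treat
the case $f(r)=O(\log r)$. We use a form of Simon's three annulus lemma
\cite{Sim}. Put $I(r)=\int_{B_r}u^2$.

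\begin{lemma}\label{three}
For every real $a$ outside a countable set there is $r_a$ with the
following property. If $r\ge r_a$, $u$ is admissible in $B_{4r}$ and
$I(2r)\ge2^aI(r)$, then $I(4r)\ge2^aI(2r)$.
\end{lemma}

\begin{proof}
By (S3), $r^{-1}(\RR^d\setminus\Omega)$ converges to a set $K$, which is
necessarily a cone. Let $\alpha_j\ge0$ be the numbers for which
$\alpha_j(\alpha_j+d-2)$ is a Dirichlet eigenvalue of $S_1\setminus K$. We
exclude the values $a=2\alpha_j+d$.

Suppose that the statement fails along $r_n\to\infty$. Dilate the
corresponding functions by $r_n$, and normalize them so that $I(2)=1$.
Then $I(1)\le2^{-a}$ and $I(4)\le2^a$. By Caccioppoli's inequality a
subsequence converges weakly in $H^1_{\rm loc}(B_4)$, and strongly in
$L^2_{\rm loc}(B_4)$. The limit $v$ satisfies the same three relations. It
is harmonic off $K$, and vanishes q.e.\ on $K$ by Lemma \ref{sverak}.
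Separation of variables gives
$\int_{B_r}v^2=\sum b_jr^{2\alpha_j+d}$ with $b_j\ge0$. For $v$ we have
$I(1)I(4)\le I(2)^2$, so equality holds in the Cauchy--Schwarz inequality
for this sum. Hence only one exponent occurs, and it equals $a$. This is a
contradiction.
\end{proof}

By the lemma, $\log_2\bigl(I(2^{j+1})/I(2^j)\bigr)$ cannot cross a
nonexcluded value $a$ downwards once $j$ is large. So it has a limit in
$[0,\infty]$. Since $cI(r)\le r^dM(r)^2\le CI(2r)$, the quotient
$f(r)/\log r$ has a limit as well. In the present case this limit is
finite, which is (i). The theorem is proved.\qed

\subsection{Theorem for harmonic measure}

\begin{theorem}\label{measure}
Let $\Omega\subsetneq\RR^d$ be an unbounded semialgebraic domain. Then one
of the following holds:
\begin{enumerate}
\item[(i)] $\alpha(r)$ has a finite limit $\alpha_\infty$, and
$-\log\omega(r)=(\alpha_\infty+o(1))\log r$;
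\item[(ii)] there are a rational $q>0$ and a constant $c_*>0$ such that
$-\log\omega(r)\sim\Phi(r)\sim c_*r^q$.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} We begin with an inequality along tubes, which will
be used again in Section 3. It is the analytic form of a Cameron--Martin
change of frame; compare \cite{LSh}.

\begin{lemma}\label{tube}
Let $q>0$ be rational and $\rho(s)=s^{1-q}$. Let $\gamma$ be an arc from a
fixed family, with $|\gamma(s)|=s$ for $2\le s_0\le s\le r$. Let
$W\subset B_L$ be open, $L\ge1$. Suppose that $u$ is nonnegative,
continuous and superharmonic on the union of the sets
$W_s=\gamma(s)+\rho(s)W$, $s_0\le s\le r$. Let $w\in H^1_0(W)$ be nonzero
and satisfy
\[
0\le w(y)\le u(\gamma(r)+\rho(r)y),\qquad\|\nabla w\|\le\kappa\|w\| .
\]
Then, with $J=\int_{s_0}^r|\gamma'(s)|\,ds/\rho(s)$,
\[
\sup_{W_{s_0}}u\ge|B_L|^{-1/2}\|w\|
\exp\bigl(-\kappa J-C(1+\kappa)L^2\log r\bigr),
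\]
where $C$ depends only on $d$, $q$ and the family.
\end{lemma}

\begin{proof}
Introduce the time $\tau$ by $d\tau=|\gamma'(s)|\,ds/(2\kappa\rho(s))$. It
runs from $0$ to $T=J/(2\kappa)$. Put $v(y,\tau)=u(\gamma+\rho y)$ for
$y\in W$. In the sense of distributions, $\Delta v\le0$ and
$\partial_\tau v=b\cdot\nabla v$, where
\[
b=a+a_0y,\qquad a=\frac1\rho\frac{d\gamma}{d\tau},\qquad
a_0=\frac{d\log\rho}{d\tau}=\frac{2\kappa(1-q)s^{-q}}{|\gamma'(s)|}.
\]
We have $|a|=2\kappa$. Since $|\gamma'|\ge1$, we have $|a_0|\le C\kappa$,
and clearly $\int|a_0|\,d\tau\le C\log r$. As functions of $s$, $a/\kappa$
and $a_0/\kappa$ belong to a fixed family. By (S1), the total variations
of $a$ and $a_0$ are at most $C\kappa$.

Let $G=a\cdot y/2+a_0|y|^2/4$, so that $\nabla G=b/2$, and let
$V=e^{-G}v$. The inequality
$\partial_\tau v+\Delta v-b\cdot\nabla v\le0$ becomes
\[
\partial_\tau V+\Delta V\le p(\tau)V,\qquad
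p(\tau)=\sup_{|y|\le L}\bigl(|b|^2/4+|\partial_\tau G|+|\Delta G|\bigr).
\]
This holds except at a bounded number of times, at which $G$ may jump. The
estimates above give
\[
\int_0^Tp\,d\tau\le\kappa^2T+C(1+\kappa)L^2\log r .
\]
They also show that $|G|$ and its jumps are at most $C\kappa L^2$. Let
$\Delta_W$ be the Dirichlet Laplacian of $W$. The maximum principle,
applied in reversed time, gives
\[
v(\cdot,0)\ge\exp\bigl(-\kappa^2T-C(1+\kappa)L^2\log r\bigr)\,
e^{T\Delta_W}w .
\]
Multiply by $w$ and integrate. By the spectral theorem and Jensen's
inequality, $\langle w,e^{T\Delta_W}w\rangle\ge e^{-\kappa^2T}\|w\|^2$.
Since $2\kappa^2T=\kappa J$ and $\int w\le|B_L|^{1/2}\|w\|$, the lemma
follows.
\end{proof}

Let $\omega_R(x)$ be the harmonic measure of $\Omega\cap S_R$ in
$\Omega\cap B_R$, so that $\omega(R)=\omega_R(x_0)$. Extended by $1$ to
$\Omega\setminus B_R$, it is continuous and superharmonic in $\Omega$. The
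largest chordal radius of a spherical cap contained in $\Omega\cap S_r$ is
a semialgebraic function of $r$, positive for large $r$. It is therefore
comparable to $r^{1-q}$ for some rational $q\ge0$.

\medskip\noindent\textbf{The case $q=0$.} The sets
$r^{-1}(S_r\setminus\Omega)$ converge to a proper closed subset $K$ of
$S_1$. Let $\alpha_\infty$ be the characteristic constant of
$S_1\setminus K$. Applying Lemma \ref{sverak} to the first eigenfunctions
of the sections, we get $\liminf\alpha(r)\ge\alpha_\infty$.

Now take a smooth domain $U$, compactly contained in $S_1\setminus K$,
whose characteristic constant $\alpha_U$ is at most $\alpha_\infty+\eps$.
There is $s_0$ such that $rU\subset\Omega$ for all $r\ge s_0$. Thus
$\alpha(r)\to\alpha_\infty$. If $\phi_U\le1$ is a positive first
eigenfunction of $U$, the maximum principle gives
\[
\omega_R(r\zeta)\ge R^{-\alpha_U}
\bigl(r^{\alpha_U}-s_0^{2\alpha_U+d-2}r^{2-d-\alpha_U}\bigr)\phi_U(\zeta),
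\qquad s_0<r<R,\quad\zeta\in U .
\]
By Harnack's inequality, $\omega(R)\ge cR^{-\alpha_U}$. Together with
\eqref{huber} this proves (i).

\medskip\noindent\textbf{The case $q>0$.} Put $\rho(r)=r^{1-q}$.
Comparison with the largest cap shows that
$\kappa_0=\liminf\alpha(r)/r^q$ is finite. Choose $r_n\to\infty$ with
$\alpha(r_n)/r_n^q\to\kappa_0$. Let $e_d$ be the last basis vector. For
$x\in S_r$ and an orthogonal matrix $A$ with $Ae_d=x/r$, define the chart
\[
\Psi_{x,A}(y)=r\,\frac{x+\rho(r)A(y,0)}{|x+\rho(r)A(y,0)|}\in S_r,
\qquad y\in\RR^{d-1}.
\]
Since $\rho(r)=o(r)$, these charts are asymptotically similarities of ratio
$\rho(r)$ on bounded sets.

Fix a large $L$. Take functions $\chi_i$ on $S_{r_n}$, supported in caps of
radius $L\rho(r_n)$, with $\sum\chi_i^2=1$ and
$\sum|\nabla\chi_i|^2\le C(L\rho(r_n))^{-2}$. If $\phi$ is a first
eigenfunction of the section, then
\[
\sum\|\nabla(\chi_i\phi)\|^2=\|\nabla\phi\|^2+\int\phi^2\sum|\nabla\chi_i|^2 .
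\]
So one of the functions $\chi_i\phi$, read in a chart $\Psi_{x_n,A_n}$, has
Rayleigh quotient at most $\kappa_0^2+CL^{-2}+o(1)$. Normalize it in $L^2$
and pass to a subsequence. The sets
$\Psi_{x_n,A_n}^{-1}(\RR^d\setminus\Omega)$ converge to a set $K$. By
Lemma \ref{sverak}, we obtain a nonzero function with compact support which
vanishes q.e.\ on $K$ and has Rayleigh quotient at most
$\kappa_0^2+CL^{-2}$.

This argument also shows that $\kappa_0>0$. If $\kappa_0=0$, we could
repeat it at a scale $\rho_n$ with
$\rho(r_n)\ll\rho_n\ll\min(r_n,r_n/\alpha(r_n))$. Then $K$ would be all of
$\RR^{d-1}$, and the limit function would be zero.

Given $\eps>0$, take $L$ large and approximate the limit function. We get a
nonzero Lipschitz function $g$, $0\le g\le1$, with compact support disjoint
from $K$ and $\|\nabla g\|\le(\kappa_0+\eps)\|g\|$. Let
$U\supset\operatorname{supp}g$ be a finite union of open balls with closure
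disjoint from $K$. The set of pairs $(x,A)$ with
$\Psi_{x,A}(U)\subset\Omega$ is semialgebraic. It contains $(x_n,A_n)$ for
large $n$, so by (S2) it contains an arc $(\gamma(s),A(s))$ with
$|\gamma(s)|=s\to\infty$. By (S1), $A(s)\to A_\infty$ and $sA'(s)\to0$.
Hence $\gamma'(s)\to A_\infty e_d$.

Let $U_1$ be open with $\operatorname{supp}g\subset U_1\Subset U$, and put
$W=A_\infty(U_1\times(-\ell,\ell))$. We claim that the closure of
$W_s=\gamma(s)+\rho(s)W$ lies in $\Omega$ for large $s$. Indeed, the point
$z=\gamma(s)+\rho(s)A_\infty(y,t)$ has modulus $s'=s+\rho(s)(t+o(1))$, and
\[
z=\gamma(s')+\rho(s')A(s')\bigl((y,0)+o(1)\bigr),
\]
uniformly for bounded $(y,t)$. So $z=\Psi_{\gamma(s'),A(s')}(y+o(1))$,
which proves the claim.

Define $w$ on $W$ by $w(A_\infty(y,t))=g(y)\cos(\pi t/2\ell)$. For large
$\ell$ we have $\|\nabla w\|\le(\kappa_0+2\eps)\|w\|$. Apply Lemma
\ref{tube} to $\omega_R$, with $s_0$ fixed and $r=(1+\eps)R$. For large $R$
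we have $\omega_R=1$ on $W_r$, and $J\sim r^q/q$. Harnack's inequality
compares $\sup_{W_{s_0}}\omega_R$ with $\omega(R)$. Letting $\eps\to0$, we
obtain
\[
\limsup_{R\to\infty}\frac{-\log\omega(R)}{R^q}\le\frac{\kappa_0}q .
\]
On the other hand $\liminf\Phi(R)/R^q\ge\kappa_0/q$ by the definition of
$\kappa_0$. Since \eqref{huber} holds for every $\theta<1$, both quotients
tend to $c_*=\kappa_0/q$. This proves (ii).\qed

\section{Domains with Capacity Density}

\subsection{Notation and definitions}

\begin{definition}
The domain $\Omega$ satisfies the \emph{capacity density condition} if
there is $c>0$ such that the Newtonian capacity of
$\overline B(x,s)\setminus\Omega$ is at least $cs^{d-2}$ for all
$x\in\partial\Omega$ and all $s>0$.
\end{definition}

This holds, for example, if every boundary point is the vertex of an
infinite exterior cone of fixed aperture, and in particular for convex
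domains. We use two consequences of the condition, for which see
\cite{An1}. The first is Hardy's inequality
\begin{equation}\label{hardy}
\|g/\delta\|\le C_H\|\nabla g\|,\qquad g\in H^1_0(\Omega).
\end{equation}
The second is a uniform H\"older estimate. If $x\in\partial\Omega$, and $v$
is harmonic in $\Omega\cap B(x,s)$, vanishes q.e.\ on
$\partial\Omega\cap B(x,s)$ and satisfies $0\le v\le1$, then
$v(y)\le C(|y-x|/s)^{\nu}$ for a fixed $\nu>0$.

Given a rational $q>0$, we write $\rho(s)=s^{1-q}$ as before. The shape of
$\Omega$ near a point $x\ne0$, at the scale $\rho(|x|)$, is recorded by the
function
\[
\sigma_x(y)=\min\Bigl\{1,\ \frac{\delta(x+\rho(|x|)y)}{\rho(|x|)}\Bigr\},
\qquad y\in\RR^d .
\]
It is $1$-Lipschitz in $y$, and semialgebraic in $(x,y)$.

\subsection{Theorem on regular growth}

\begin{theorem}\label{limit}
Let $\Omega\subsetneq\RR^d$ be an unbounded semialgebraic domain which
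satisfies the capacity density condition, and let $Q$ be as in Theorem
\ref{order}.
\begin{enumerate}
\item[(a)] For every positive harmonic function in $\Omega$ which vanishes
on $\partial\Omega$, there is $c\in(0,\infty)$ such that either
$\log M(r)\sim c\log r$, or $\log M(r)\sim cr^q$ with $q\in Q$.
\item[(b)] There is such a function with
$\log M(r)\sim-\log\omega(r)\sim\Phi(r)$. No such function grows more
slowly.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} Fix a rational $q>0$. The first lemma is the
geometric fact mentioned in the introduction. It does not use the capacity
density condition.

\begin{lemma}\label{deform}
There are an integer $N_1\ge1$ and a family of arcs with the following
property. If $L$ is large and $|x|=r\ge L^{N_1}$, the family contains an
arc $\gamma:[L^{N_1},r]\to\RR^d$ with $|\gamma(s)|=s$, $\gamma(r)=x$ and
\[
\Bigl|\frac{\gamma(s)}s-\frac xr\Bigr|\le\frac1L,\qquad
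\sup_{|y|\le L}|\sigma_{\gamma(s)}(y)-\sigma_x(y)|\le\frac1L .
\]
\end{lemma}

\begin{proof}
For $|x_1|\ge1$, let $Z(x_1,L)$ be the set of points $x$ with $|x|\ge1$ and
\[
\Bigl|\frac x{|x|}-\frac{x_1}{|x_1|}\Bigr|\le\frac1{2L},\qquad
\sup_{|y|\le L}|\sigma_x(y)-\sigma_{x_1}(y)|\le\frac1{2L}.
\]
These sets form a family. Apply (S2) to it with $\varphi(x)=|x|$, and let
$\xi(x_1,L)$ be the largest exceptional value. Let $R(L)$ be the infimum of
those $R>1$ for which every $x$ with $|x|\ge1$ belongs to some $Z(x_1,L)$
with $\xi(x_1,L)<R$.

For fixed $L$, the Arzel\`a--Ascoli theorem shows that finitely many of the
sets $Z(x_1,L)$ cover $\{|x|\ge1\}$. Hence $R(L)<\infty$. The function
$R(L)$ is semialgebraic, so $R(L)<L^{N_1}$ for large $L$ and some $N_1$.
Given $x$, choose a set $Z(x_1,L)$ which contains it and has
$\xi(x_1,L)<L^{N_1}$. The arc through $x$ provided by (S2) stays in this
set, and has the required properties.
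\end{proof}

We enlarge $N_1$ so that $N_1q\ge2$. For large $L$ and $s\ge L^{N_1}$, we
then have $L\rho(s)\le s$, and $s+L\rho(s)$ increases with $s$.

The second lemma is a quantitative form of Lemma \ref{point}. It combines
an exponential weight, as in Agmon \cite{Ag}, with Davies' method
\cite{Dav} of deriving boundary decay from Hardy's inequality. Put
$\beta=\min(1/2,1/(2C_H))$.

\begin{lemma}\label{concentrate}
Let $\kappa$ vary in a compact subinterval of $(0,\infty)$, and let $L$ be
large. Let $u$ be admissible in $B_R$, where $|x_0|<r<r+L\rho(r)<R$, and
suppose that
\[
f(r+L\rho(r))\le f(r)+\kappa L .
\]
Let $x$ be a maximum point of $u$ on $S_r$, and put
$W=\{|y|<L:\sigma_x(y)>1/L\}$. Then there is $w\in H^1_0(W)$ with
\[
0\le w(y)\le\frac{u(x+\rho(r)y)}{M(r)},\qquad\|w\|\ge c,\qquad
\|\nabla w\|\le(\kappa+CL^{-\beta})\|w\| .
\]
The constants $c,C>0$ depend only on $d$, $C_H$ and the interval.
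\end{lemma}

\begin{proof}
Put $v(y)=u(x+\rho(r)y)/M(r)$ and
$\tilde\delta(y)=\delta(x+\rho(r)y)/\rho(r)$. Then $v$ is subharmonic,
$v(0)=1$, and $0\le v\le e^{\kappa L}$ in $B_L$. For every Lipschitz
function $\chi$ supported in $\overline B_L$, integration by parts gives
\begin{equation}\label{identity}
\|\nabla(\chi v)\|=\|v\nabla\chi\| .
\end{equation}
Let $\kappa'=\kappa+L^{-1/2}$ and
$\psi=(e^{-\kappa'|y|}-e^{-\kappa'L})_+$. Then
\begin{equation}\label{weight}
v|\nabla\psi|\le\kappa'\psi v+\kappa'e^{-\sqrt L}\mathbf 1_{B_L}.
\end{equation}
The sub-mean value inequality on $B_1$ gives $\|\psi v\|\ge c$.

Let $\mu=\max(\sigma_x,1/L)^{-\beta}$. Then $1\le\mu\le L^\beta$ and
$|\nabla\mu|\le\beta\mu/\tilde\delta$. Hardy's inequality is invariant
under scaling. Combining it with \eqref{identity}, we get
\[
\|\mu\psi v/\tilde\delta\|\le C_H\|v\nabla(\mu\psi)\|
\le\tfrac12\|\mu\psi v/\tilde\delta\|+C_H\|\mu v\nabla\psi\| .
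\]
The left side is finite. So \eqref{weight} gives
$\|\mu\psi v/\tilde\delta\|\le C_3\|\mu\psi v\|$, where we may take
$C_3\ge1$. Where $\tilde\delta\le1/(2C_3)$ we have
$C_3\mu\le\mu/(2\tilde\delta)$, and elsewhere $\mu\le(2C_3)^\beta$.
Therefore $\|\mu\psi v/\tilde\delta\|\le C\|\psi v\|$. On the layer
$E=\{0<\tilde\delta\le2/L\}$ we have $\mu/\tilde\delta\ge(L/2)^{1+\beta}$,
and so
\begin{equation}\label{layer}
L\|\psi v\|_{L^2(E)}\le CL^{-\beta}\|\psi v\| .
\end{equation}

Put $\zeta=\min\{1,(L\tilde\delta-1)_+\}$ and $w=\zeta\psi v$. Then
$w\in H^1_0(W)$ and $0\le w\le v$. By \eqref{identity}, \eqref{weight} and
\eqref{layer},
\[
\|\nabla w\|\le\|v\nabla\psi\|+L\|\psi v\|_{L^2(E)}
\le(\kappa+CL^{-\beta})\|\psi v\| .
\]
Finally $\|w\|\ge(1-C/L)\|\psi v\|$ by \eqref{layer}. The lemma follows.
\end{proof}

We can now prove that $f(r)/r^q$ is almost increasing. With $N$ as in
Lemma \ref{finite}, let
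\[
\eps=\min\Bigl\{\frac1{2N_1},\ \frac q{4NN_1}\Bigr\},\qquad
b=\frac{\beta\eps}2,\qquad h(r)=r^{1-q+\eps},\qquad
F_c(r)=c\,(r^q+r^{q-b}).
\]

\begin{lemma}\label{monotone}
For every $c>0$ there is $r_c$ with the following property. If $u$ is
admissible in $B_R$, $r\ge r_c$, $r+h(r)<R$ and $f(r)\ge F_c(r)$, then
$f(r+h(r))\ge F_c(r+h(r))$.
\end{lemma}

\begin{proof}
Suppose not. Put $L=r^\eps$, so that $h(r)=L\rho(r)$. Then the hypothesis
of Lemma \ref{concentrate} holds with
\begin{equation}\label{kappa}
\kappa=\frac{F_c(r+h(r))-F_c(r)}L=cq+c(q-b)r^{-b}+O(r^{-3q/4}).
\end{equation}
Let $x$, $W$ and $w$ be as in that lemma. Put $s_0=L^{N_1}\le\sqrt r$, and
let $\gamma$ be the arc of Lemma \ref{deform}. On $W$ we have
$\sigma_{\gamma(s)}\ge\sigma_x-1/L>0$. Hence the sets
$W_s=\gamma(s)+\rho(s)W$, $s_0\le s\le r$, lie in $\Omega\cap B_R$.

Write $\gamma(s)=s\vartheta(s)$. Each coordinate of $\vartheta$ stays in an
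interval of length $2/L$, and is monotone on a bounded number of pieces.
So $\int|\vartheta'|\,ds\le C/L$. Since $|\gamma'|\le1+s|\vartheta'|$, we
get
\[
J=\int_{s_0}^r|\gamma'(s)|s^{q-1}ds\le(1+C/L)\,r^q/q .
\]
Apply Lemma \ref{tube} to $u/M(r)$. As $W_{s_0}\subset B_{2s_0}$, it gives
\[
f(r)\le f(2s_0)+(\kappa+CL^{-\beta})\frac{r^q}q+CL^2\log r .
\]
By Lemma \ref{finite}, $f(2s_0)\le CL^{NN_1}\le Cr^{q/4}$. Also
$L^2\le r^{q/2}$, $L^{-\beta}=r^{-2b}$ and $2b\le q/8$. Inserting
\eqref{kappa}, we find that
\[
f(r)\le cr^q+c\Bigl(1-\frac bq\Bigr)r^{q-b}+Cr^{q-2b}.
\]
For large $r$ the right side is less than $F_c(r)$. This contradiction
proves the lemma.
\end{proof}

\medskip\noindent\textbf{Proof of (a).} The H\"older estimate gives
$\omega(r)\le Cr^{-\nu}$. Since $M(r)\omega(r)\ge u(x_0)$, the constant $c$
in case (i) of Theorem \ref{order} is positive.

In case (ii), take any $c$ with $0<c<\limsup f(r)/r^q$. Then
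$f(r)\ge F_c(r)$ for some $r\ge r_c$. Iterating Lemma \ref{monotone}, we
get the same inequality on a sequence of radii which tends to infinity
with ratios tending to $1$. As $f$ is nondecreasing,
$\liminf f(r)/r^q\ge c$. So $f(r)/r^q$ has a limit. By Theorem \ref{order},
this limit is positive and finite.

\medskip\noindent\textbf{Proof of (b).} For large $R$ the function
$u_R=\omega_R/\omega(R)$, extended by zero, is admissible in $B_R$ and is
at most $1/\omega(R)$. By Lemma \ref{finite} and the H\"older estimate,
these functions are locally uniformly bounded and equicontinuous. Along a
sequence $R\to\infty$ they converge to a function $u$ which is admissible
in $\RR^d$. We use the subscript $R$ for the quantities $f$ and $I$ formed
from $u_R$. Every function admissible in $\RR^d$ satisfies
$f\ge-\log\omega$, so we only need an upper bound for $u$.

Suppose that case (ii) of Theorem \ref{measure} holds, so that
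$-\log\omega(R)\sim c_*R^q$. Fix $c>c_*$ and $r\ge r_c$. If
$f_R(r)\ge F_c(r)$, we can iterate Lemma \ref{monotone} until we reach a
radius $r'<R$ with $r'+h(r')\ge R$. Then $r'\sim R$, and
\[
-\log\omega(R)\ge f_R(r')\ge F_c(r')=(c+o(1))R^q .
\]
This is false for large $R$. So $f_R(r)<F_c(r)$ for large $R$, and in the
limit $f(r)\le F_c(r)$. Since $c>c_*$ was arbitrary, $f(r)\sim c_*r^q$.

Suppose that case (i) of Theorem \ref{measure} holds. Then
$\alpha_\infty\ge\nu>0$. Fix $a>2\alpha_\infty+d$ as in Lemma \ref{three},
and fix $r\ge\max(r_a,2|x_0|)$. If $I_R(2r)\ge2^aI_R(r)$, iteration of that
lemma gives $I_R(R)\ge c'R^a$. Here $c'>0$ does not depend on $R$, because
$u_R(x_0)=1$. But
\[
I_R(R)\le CR^d\omega(R)^{-2}=R^{2\alpha_\infty+d+o(1)},
\]
so this cannot happen for large $R$. In the limit $I(2r)\le2^aI(r)$ for all
large $r$. Letting $a$ decrease to $2\alpha_\infty+d$, we obtain
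$f(r)\sim\alpha_\infty\log r\sim\Phi(r)$. This completes the proof of the
theorem.\qed

\medskip\noindent\textbf{Remarks.}

\smallskip\noindent 1. Consider
$\Omega=\{x\in\RR^3:x_1>x_2^2+x_3^4\}$. It is convex, so all three theorems
apply. Its section at distance $r$ has length of order $r^{1/2}$ and
greatest width $(2+o(1))r^{1/4}$. No rescaling of it approaches a cylinder
with bounded cross-section, so it is not covered by \cite{Ram}. Comparison
with a strip and with long rectangles gives
$\alpha(r)\sim\frac\pi2r^{3/4}$. Hence
\[
-\log\omega(r)\sim\frac{2\pi}3\,r^{3/4},
\]
and this is also the least possible growth of $\log M(r)$.

\smallskip\noindent 2. Smoothness cannot replace the algebraic hypothesis.
Apply the theorem of \cite{Ram} to the domains $\{|(x_2,\dots,x_d)|<a(x_1)\}$,
suitably closed at one end. The choice $a(t)=t^s$, with $s\in(0,1)$
irrational, gives an irrational order. The choice
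$a(t)=\sqrt t\,(2+\sin\log\log t)$ gives a function for which
$\log M(r)/\sqrt r$ has no limit.

\smallskip\noindent 3. Inversion preserves semialgebraic sets. So the
Kelvin transform turns Theorem \ref{order} into a statement about boundary
singularities. Let $\Omega$ be any bounded semialgebraic domain with
$0\in\partial\Omega$. Let $u$ be positive and harmonic in $\Omega$ and
vanish on $\partial\Omega\setminus\{0\}$. Then, as $r\to0$, the logarithm
of $\sup_{\Omega\cap S_r}u$ is either $(c+o(1))\log(1/r)$ or comparable to
$r^{-q}$, where $q$ lies in a finite set of rational numbers depending only
on $\Omega$.

\end{document}
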